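\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\CM{{\cal M}}
\def\CN{{\cal N}}
\def\CF{{\cal F}}

\begin{document}

\title{\textbf{Curvature of odd Riemannian and Fedosov supermanifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
The scalar curvature of an odd metric is known to vanish. We determine which scalars take its place on supermanifolds of dimension $n|n$, $n\geq2$. Modulo terms at least cubic in the curvature there are exactly two scalar invariants, however many derivatives are allowed. The first has order four, is even, and is in general not constant. In degree $k\geq2$ no new invariant appears beyond order $k(k+1)$, and this bound is sharp. We also solve the prescribed Ricci equation globally: a two-form satisfying a generic rank condition is the Ricci tensor of an odd metric if and only if it is exact. For odd Fedosov supermanifolds we prove that every odd function is a scalar curvature.
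\end{quotation}

\section{Introduction}

Scalars built from curvature are the basic ingredients of covariant field theories. They supply the Lagrangian of general relativity, its higher order corrections and the local terms of quantum effective actions. On a supermanifold, metrics and symplectic forms may be even or odd, and their parity decides which scalars exist. Odd symplectic forms underlie the Batalin--Vilkovisky formalism, where the scalar curvature of a symplectic connection enters the quantum master equation \cite{BB}. Much less is known about odd metrics.

Asorey and Lavrov \cite{AL} showed that the Ricci tensor of an odd metric is antisymmetric and that its scalar curvature is constant. The constant is in fact zero. This is recorded by Batalin and Bering \cite{BB2} and proved, also for $\mathbb Z_2^n$-manifolds, by Bruce and Grabowski \cite{BG}. The space of curvature tensors of odd metrics was studied by Poletaeva \cite{Pol}. For odd Fedosov supermanifolds the symmetries of the curvature do not force the scalar curvature to vanish \cite{GL,AL}. Hern\'andez-Amador, Vallejo and Vorobiev \cite{HVV} asked when it is non-zero. They obtained a vanishing theorem for a family of symmetric connections, and non-zero examples with torsion.

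The present paper goes beyond the vanishing of a single scalar. For odd metrics we classify the scalar invariants of all orders up to cubic terms, and give the sharp bound on the order in every degree (Proposition 3). In particular, odd metrics do have a non-constant curvature scalar, which is unique up to a factor among those with fewer than six derivatives. We also characterize their Ricci tensors under a generic rank condition (Proposition 2). For even metrics the corresponding theorem of DeTurck \cite{DT} is local, whereas here the result is global. Finally, we show that the scalar curvature of an odd Fedosov supermanifold is completely arbitrary (Proposition 1). This is an analogue, without any obstruction, of the theorem of Kazdan and Warner \cite{KW}.

Sects.~2 and 3 collect the rules for odd tensors and for connections. Sect.~4 treats Fedosov supermanifolds. Sect.~5 deals with the Ricci tensor of an odd metric and Sect.~6 with its scalar invariants. The results are discussed in Sect.~7.

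Throughout, $\CM$ is a smooth real supermanifold of dimension $n|n$, $n\geq 2$, with body $M_0$ and local coordinates $z^i=(x^a,\theta^\alpha)$. The ideal generated by the odd functions is $\CN$, so that $\CN^{n+1}=0$. A tensor lies in $\CN^m$ if all its components do. Its class modulo $\CN$ is its restriction to the body.

\section{Odd tensor fields}

The indices $i,j,k,\dots$ will be abstract. They label the slots of a tensor, and slots are permuted and contracted according to the Koszul sign rule. The factors $(-1)^{\epsilon_i\epsilon_j}$ written out in \cite{AL} are therefore implicit, and symmetry always means graded symmetry. The operations $\partial_i$ and $\nabla_i$ are even. Ordinary tensor calculus then applies with one exception: \emph{interchanging two odd tensor factors changes the sign}. The indices $a,b$ and $\alpha,\beta$ refer to even and odd components. In component formulas, $\pm$ is an overall sign that depends on conventions and plays no role.

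Let $E_{ij}=\kappa E_{ji}$, $\kappa=\pm1$, be odd and non-degenerate, and define the odd tensor $E^{ij}$ by $E^{ik}E_{kj}=\delta^i_j$. Evaluating $E^{ik}E_{kl}E^{jl}$ in two ways gives
\begin{equation}
E^{ji}=-\kappa E^{ij},\qquad E_{jk}E^{ki}=\delta^i_j .
\end{equation}
Thus the inverse $g^{ij}$ of an odd metric is antisymmetric, and the inverse $\omega^{ij}$ of an odd symplectic form is symmetric. We shall often use two rules:
\begin{align}
g^{ij}W_{ij}&=0 &&\text{if $W$ is symmetric},\label{loop}\\
E^{ij}E^{kl}W_{ik,jl}&=0 &&\text{if $W$ is symmetric in both pairs}\label{double}\\
& &&\text{or antisymmetric in both pairs}.\nonumber
\end{align}
To obtain (\ref{double}), rename $(i,j)\leftrightarrow(k,l)$. This leaves $W$ unchanged and interchanges two odd factors.

\section{Connections and divergences}

For a symmetric connection $\Gamma$ we put
\[
R^i{}_{jkl}=\partial_k\Gamma^i_{lj}-\partial_l\Gamma^i_{kj}+\Gamma^i_{km}\Gamma^m_{lj}-\Gamma^i_{lm}\Gamma^m_{kj},\qquad R_{jl}=R^i{}_{jil},\qquad \gamma_j=\Gamma^i_{ij}.
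\]
The trace of the first Bianchi identity is
\begin{equation}\label{trace}
R_{kl}-R_{lk}=R^i{}_{ikl}=\partial_k\gamma_l-\partial_l\gamma_k .
\end{equation}
If $\Gamma'=\Gamma+A$ is another symmetric connection, then
\begin{equation}\label{change}
R'_{jl}=R_{jl}+\nabla_iA^i_{lj}-\nabla_lA^i_{ij}+A^i_{im}A^m_{lj}-A^i_{lm}A^m_{ij}.
\end{equation}

The trace $\gamma$ is a connection on the bundle of Berezinian densities. Fix a positive density $\rho$, which exists by a partition of unity. The connections on this bundle are
\begin{equation}\label{gam}
\gamma_i=\partial_i\ln\rho+\varphi_i ,
\end{equation}
where $\varphi$ is an arbitrary globally defined even one-form. Each of them defines a coordinate independent divergence on antisymmetric contravariant tensors,
\begin{equation}
(\delta P)^{j\dots}=(\partial_i+\gamma_i)P^{ij\dots}.
\end{equation}
By the antisymmetry of $P$, its square contains no derivatives:
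\begin{equation}\label{square}
(\delta^2P)^{\dots}=F_{ji}P^{ij\dots},\qquad F_{ij}=\tfrac12(\partial_i\varphi_j-\partial_j\varphi_i).
\end{equation}

\section{Odd Fedosov supermanifolds}

Let $\omega$ be an odd symplectic form and $\Gamma$ a symmetric connection with $\nabla\omega=0$. Its scalar curvature is the odd function $K=\omega^{jl}R_{jl}$. Given an odd function $f$, we look for another such connection with $K'=f$.

If $S_{ijk}$ is odd and totally symmetric, then $A^i_{jk}=\omega^{il}S_{ljk}$ defines a new symmetric symplectic connection. Put
\[
u_j=A^i_{ij}=\omega^{il}S_{lij},\qquad X^i=\omega^{ij}u_j .
\]
Interchanging two factors $\omega^{-1}$ gives $\omega^{jl}A^i_{lj}=-X^i$. The last term of (\ref{change}) does not contribute to $K'$, by (\ref{double}). Hence
\begin{equation}\label{Kchange}
K'=K-2\nabla_iX^i-u_iX^i .
\end{equation}
This transformation law is equivalent to the formula of Batalin and Bering \cite{BB} for the scalar curvature in terms of $\gamma$.

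Every even one-form $u$, and so every odd vector field $X$, arises from some $S$. Indeed, the map $S\mapsto u$ is linear over functions, so it suffices to check surjectivity at points of the body. In a Darboux frame $(x^a,\theta_a)$ it is a multiple of the operator $\sum_a\partial_{x^a}\partial_{\theta_a}$ acting on cubic polynomials. This operator sends $(x^a)^2\theta_a$ to $2x^a$, and $x^b\theta_b\theta_a$ with $b\neq a$ to $\theta_a$ (no summation).

We now solve $K'=f$ by induction on the powers of $\CN$, starting from any $u$. The error $e=K'-f$ is odd, so it lies in $\CN$. Suppose that $e\in\CN^m$ with $m$ odd and $m<n$. For any function $e\in\CN^m$,
\begin{equation}\label{euler}
\sum_\alpha\partial_\alpha(\theta^\alpha e)\equiv(n-m)\,e \pmod{\CN^{m+1}} .
\end{equation}
In a chart, the odd vector field with components $Y^a=0$ and $Y^\alpha=\pm\theta^\alpha e/(2n-2m)$ therefore satisfies
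\[
Y\in\CN^{m+1},\qquad 2\nabla_iY^i\equiv e\pmod{\CN^{m+1}} .
\]
Both properties survive patching by a partition of unity. Replacing $X$ by $X+Y$ moves the error into $\CN^{m+1}$, and by parity into $\CN^{m+2}$. It does not change the restriction of $u$ to the body. For even $n$ the process ends with $e=0$.

For odd $n$ there remains an error in $\CN^n$, that is, a section of a real line bundle $L$ over $M_0$. The odd vector fields in $\CN^n$ have the form $Y=y^a(x)\,\theta^1\cdots\theta^n\partial_a$ and are the sections $y$ of $TM_0\otimes L$. Adding such a field to $X$ changes $K'$ by exactly
\[
-2(\nabla_iY^i+u_iY^i)=-2\,{\cal D}y .
\]
Choose a Riemannian metric on $M_0$ and a fibre metric on $L$; the latter makes $L$ flat. Then
\[
{\cal D}y={\rm div}\,y+c(y),
\]
where the one-form $c$ on $M_0$ differs from the restriction of $u$ by a fixed form. Since the initial $u$ was arbitrary, we may choose $c$ freely.

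On a non-compact component of $M_0$ take $c=0$. Then ${\cal D}$ is surjective, because the top de Rham cohomology with coefficients in a flat line bundle vanishes there. On a compact component take $c$ with $dc\not\equiv0$. An element of the kernel of the adjoint ${\cal D}^*$ is a parallel section for a non-flat connection on $L$, so it is zero. The self-adjoint elliptic operator ${\cal D}{\cal D}^*$ is thus invertible, and ${\cal D}$ is again surjective. In both cases the last error can be removed, and we arrive at the following result.

\medskip
{\bf Proposition 1:} {\it On an odd Fedosov supermanifold of dimension $n|n$, $n\geq2$, every odd function is the scalar curvature of a symmetric connection compatible with the given symplectic form.}

\section{Odd Riemannian supermanifolds}

Let $g$ be an odd metric with Levi-Civita connection
\[
\Gamma^l_{ij}=\tfrac12g^{lk}(\partial_ig_{jk}+\partial_jg_{ik}-\partial_kg_{ij}).
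\]
The odd tensor $R_{ijkl}=g_{im}R^m{}_{jkl}$ has the usual symmetries and obeys both Bianchi identities \cite{AL}. Since $g^{ik}$ is antisymmetric, pair symmetry makes $R_{jl}=g^{ik}R_{kjil}$ antisymmetric, as observed in \cite{AL}. By (\ref{trace}) and (\ref{gam}),
\begin{equation}\label{ric}
R_{ij}=\tfrac12(\partial_i\gamma_j-\partial_j\gamma_i)=\tfrac12(\partial_i\varphi_j-\partial_j\varphi_i).
\end{equation}
So the Ricci tensor is an exact even two-form.

Taking the trace of $\Gamma$ and using (\ref{loop}), we find $\gamma_j=g^{ik}\partial_ig_{kj}=-(\partial_ig^{ik})g_{kj}$. Consequently a connection (\ref{gam}) is the trace of the Levi-Civita connection if and only if
\begin{equation}\label{linear}
\delta(g^{-1})=0 .
\end{equation}
Applying $\delta$ once more gives $g^{ij}R_{ij}=0$, the vanishing theorem of \cite{BB2,BG}. More importantly, for fixed $\gamma$ equation (\ref{linear}) is \emph{linear} in $g^{-1}$.

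Let now $F$ be an even two-form. At a point of the body it reduces to an antisymmetric matrix $F_{ab}$ of rank $r$ and a symmetric matrix $F_{\alpha\beta}$ of rank $s$. We call $F$ \emph{admissible} if its rank $r|s$ is nowhere $0|0$ and, when $n$ is odd, nowhere $2|0$. For even $n$ this just means that $F$ has no zeros on the body.

Assume that $F$ is exact and admissible, and that $\CM$ carries an odd metric $\bar g$. Choose an even $\varphi$ as in (\ref{square}) and let $\delta$ be the corresponding divergence. We shall find an odd bivector $\pi$ with
\begin{equation}\label{goal}
\delta\pi=0,\qquad \pi\equiv\bar g^{-1}\pmod\CN .
\end{equation}
Such a $\pi$ is non-degenerate. By (\ref{ric}) and (\ref{linear}), the metric $g=\pi^{-1}$ has Ricci tensor $F$.

Start with $\pi=\bar g^{-1}$ and suppose that the odd vector field $X=\delta\pi$ lies in $\CN^m$, $0\leq m\leq n$. It suffices to construct an odd bivector $\sigma$ with
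\begin{equation}\label{step}
\sigma\in\CN,\qquad \delta\sigma\equiv X\pmod{\CN^{m+1}},
\end{equation}
for then we replace $\pi$ by $\pi-\sigma$ and continue. The components $X^\alpha$ are even functions and the $X^a$ are odd. Modulo $\CN^{m+1}$, only $X^\alpha$ survives for even $m$, and only $X^a$ for odd $m$. There are three cases.

(i) If $m=0$, we take in a chart $\sigma^{\alpha\beta}=\pm(\theta^\alpha X^\beta+\theta^\beta X^\alpha)/(n+1)$, with all other components zero.

(ii) If $m$ is odd and $m<n$, we take $\sigma^{\alpha a}=-\sigma^{a\alpha}=\pm\theta^\alpha X^a/(n-m)$, with all other components zero.

In both cases $\sigma\in\CN^{m+1}$, so only the derivatives $\partial_\alpha$ contribute to $\delta\sigma$ modulo $\CN^{m+1}$. Then (\ref{step}) follows from (\ref{euler}). The local solutions can be patched by a partition of unity, since derivatives of the cut-off functions produce terms in $\CN^{m+1}$.

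(iii) There remain even $m\geq2$, and $m=n$ when $n$ is odd. Here we take $\sigma=\delta Q$ with an odd trivector $Q\in\CN^m$. Then $\sigma\in\CN^{m-1}\subset\CN$, and by (\ref{square}) condition (\ref{step}) becomes algebraic:
\begin{equation}\label{alg}
F_{ji}Q^{ijk}\equiv X^k\pmod{\CN^{m+1}} .
\end{equation}
(Solving an underdetermined linear system by such an algebraic reduction is in the spirit of \cite{Gr}.) At a point of the body, contraction of trivectors with $F$ preserves parity and is the transpose of the map $\xi\mapsto F\wedge\xi$ on covectors.

The differentials $d\theta^\alpha$ commute and generate a polynomial algebra. A non-zero $\xi=\xi_\alpha d\theta^\alpha$ is therefore not a zero divisor, and $F\wedge\xi\neq0$ whenever $F\neq0$. So the contraction is onto the odd directions, which is what is needed for even $m$. For a non-zero $\xi=\xi_adx^a$, the equation $F\wedge\xi=0$ forces $s=0$ and $r\leq2$. For odd $n$ this is excluded, so the contraction is onto the even directions as well, which settles $m=n$. A surjective bundle map has a smooth right inverse. Hence (\ref{alg}) has local solutions $Q\in\CN^m$, and they can be patched because the equation is linear over functions.

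After the step $m=n$ we have $\delta\pi\in\CN^{n+1}=0$. This establishes (\ref{goal}).

Admissibility is an open condition in the Whitney topology, and it is also dense among exact even two-forms. Indeed, adding to $\varphi$ a form $\mu_{\alpha\beta}(x)\theta^\alpha d\theta^\beta$, patched over the charts, changes $F_{\alpha\beta}$ on the body by an arbitrary section of a bundle of rank $n(n+1)/2>n$. By transversality, an arbitrarily small change makes $F_{\alpha\beta}$ nowhere zero. We have thus obtained the following statement.

\medskip
{\bf Proposition 2:} {\it Let $\CM$ have dimension $n|n$, $n\geq2$, and carry an odd metric $\bar g$. An admissible even two-form is the Ricci tensor of an odd metric $g$ on $\CM$ if and only if it is exact. One can choose $g$ to agree with $\bar g$ on the body. In particular, the Ricci tensors of odd metrics contain an open dense subset of the exact even two-forms.}
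\medskip

A single zero can destroy solvability, even locally. On $\mathbb R^{n|n}$ take
\[
\varphi=x^1\sum_\alpha\theta^\alpha d\theta^\alpha+\sum_{a\geq2}(x^a)^2\,\theta^1d\theta^1 .
\]
The corresponding $F$ is exact, and it is admissible away from the origin. At $x=0$ it is proportional to $dx^1\wedge\sum\theta^\alpha d\theta^\alpha$. If $F$ were a Ricci tensor, the terms linear in $\theta$ in $g^{ij}F_{ij}=0$ would give $g^{-1}(dx^1,d\theta^\alpha)=0$ at the origin for all $\alpha$. Then $g^{-1}$ would be degenerate.

Some forms with zeros do occur, however. Choose a splitting of $\CM$ \cite{Bat}, take $\rho$ independent of $\theta$, and let $\varphi$ be pulled back from $M_0$. Then $\delta$ preserves the weight under rescalings of $\theta$. Start from the part of $\bar g^{-1}$ of weight $-1$, which has the same restriction to the body. Now $X$ has only the components $X^\alpha(x)$, and step (i), with cut-offs pulled back from $M_0$, removes it exactly. So the pull-back of any exact two-form on $M_0$ is a Ricci tensor. In particular, every supermanifold with an odd metric has a Ricci-flat one.

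\section{Scalar invariants of odd metrics}

A \emph{monomial} of degree $k$ and order $w=p_1+\dots+p_k$ is a complete contraction, by means of $g^{ij}$, of
\[
\nabla^{p_1-2}R\otimes\dots\otimes\nabla^{p_k-2}R ,\qquad p_i\geq2,
\]
where $R=R_{ijkl}$. The order counts derivatives of the metric and is necessarily even. A \emph{scalar invariant} is a real linear combination of monomials; for the relevant invariant theory see \cite{DLZ}. Two invariants are identified if they agree for all odd metrics in dimension $n|n$. In this section metrics may depend on odd constants, as in \cite{AL}. Let $\CF_k$ be the span of the monomials of degree at least $k$.

We first recall a classical change of variables (see, for example, \cite{Ep}). Let $T^{(p)}_{ij,k_1\dots k_p}$ be the symmetrization of $\nabla_{k_1}\cdots\nabla_{k_{p-2}}R_{ik_{p-1}jk_p}$ over $k_1,\dots,k_p$. It is also symmetric in $i,j$. For a list $N$ of $p-2$ indices, and modulo quadratic terms of the same order,
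\begin{equation}\label{normal}
\nabla_NR_{ikjl}\simeq\frac{p-1}{p+1}\left(T^{(p)}_{ij,klN}+T^{(p)}_{kl,ijN}-T^{(p)}_{kj,ilN}-T^{(p)}_{il,kjN}\right).
\end{equation}
Indeed, modulo such terms covariant derivatives commute. We may then treat $\nabla_NR$ as the Taylor coefficient of a homogeneous polynomial $U_{ikjl}(z)$ of degree $p-2$ which obeys the curvature symmetries and the flat Bianchi identities. For $V_{ij}=U_{ikjl}z^kz^l$, these identities and Euler's formula give successively
\begin{gather*}
\partial_kV_{ij}-\partial_iV_{kj}=(p+1)U_{ikjl}z^l,\\
\partial_k\partial_lV_{ij}+\partial_i\partial_jV_{kl}-\partial_i\partial_lV_{kj}-\partial_k\partial_jV_{il}=p(p+1)U_{ikjl}.
\end{gather*}
The last line is (\ref{normal}). Only linear combinations of index permutations are involved, so the parity of $g$ is irrelevant.

Thus $\CF_k/\CF_{k+1}$ is spanned, order by order, by contractions of $k$ tensors $T^{(p_i)}$. We represent such a contraction by a graph. Each factor gives a \emph{small} vertex of valence two for the pair $ij$, and a \emph{large} vertex of valence $p_i$ for the remaining indices. Each $g^{ij}$ is an edge. By (\ref{loop}) and (\ref{double}), a graph with a loop or a double edge gives zero, as in Kontsevich's graph complex with odd edges \cite{Ko}.

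For $k=1$ the small vertex cannot have two distinct neighbours, so $\CF_1=\CF_2$. For general $k$, at most $k(k-1)/2$ edges join two large vertices, and at most $2k$ edges join a large vertex to a small one. Adding the valences of the large vertices, we obtain
\begin{equation}\label{bound}
w\leq k(k-1)+2k=k(k+1).
\end{equation}

For $k=2$ there are four vertices, so $p_1,p_2\leq3$. As $w$ is even, $(p_1,p_2)$ is $(2,2)$ or $(3,3)$. In the second case each large vertex is joined to all other vertices, and the graph is unique.

In the first case we return to contractions of $R\otimes R$. If one factor is traced, so is the other. The result is then a multiple of the square of the scalar curvature or of $g^{ik}g^{jl}R_{ij}R_{kl}$, and both vanish. Otherwise (\ref{double}) requires each antisymmetric pair of the first factor to be joined to both pairs of the second. All such contractions agree up to sign with
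\begin{equation}\label{I}
I=g^{ii'}g^{jj'}g^{kk'}g^{ll'}R_{ijkl}\,R_{i'k'j'l'} .
\end{equation}
Hence $\dim\CF_2/\CF_3\leq2$. Monomials of degree three or more have order at least six, so every invariant of order less than six is a multiple of $I$. As the invariant of order six we propose
\begin{equation}\label{J}
J=g^{ii'}g^{jj'}g^{kk'}\,\nabla_iR_{jk}\,\nabla_{j'}R_{i'k'} .
\end{equation}
The scalar $I$ is even and $J$ is odd.

It remains to show that $I$ and $J$ are independent modulo $\CF_3$, and that (\ref{bound}) is attained. We write symmetric tensors as functions of $z=(x^a,\theta_a)$ and of a second copy $\dot z$ with the same parities. Near the origin consider
\[
g=g_0+\lambda h,\qquad g_0=\sum_a\dot x^a\dot\theta_a,\qquad h=h_{ij}(z)\dot z^i\dot z^j ,
\]
where $h$ is an odd polynomial vanishing to second order in $z$. The coefficient of $\lambda^k$ at the origin is zero for every element of $\CF_{k+1}$. For a monomial of degree $k$ it is found by replacing $g$ by $g_0$, $\nabla$ by $\partial$, and $R$ by
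\[
R^{\rm lin}_{ikjl}=-\tfrac12(\partial_k\partial_lh_{ij}+\partial_i\partial_jh_{kl}-\partial_i\partial_lh_{kj}-\partial_k\partial_jh_{il}).
\]
Put $D=\dot z^i\partial/\partial z^i$, $h'=h_{ij}z^i\dot z^j$ and $h''=h_{ij}z^iz^j$. If $h$ has degree $p$ in $z$, Euler's formula gives
\begin{equation}\label{gauge}
R^{\rm lin}_{ikjl}\,\dot z^iz^k\dot z^jz^l=-\tfrac12p(p+1)\,h+D\left((p+1)h'-\tfrac12Dh''\right).
\end{equation}
The left side is a non-zero multiple of the generating function of the linearized $T^{(p)}$.

To evaluate a graph, give each vertex $v$ its own copy $z_v$ of the variables and multiply the generating functions of the factors. An edge $vv'$ then acts, up to a fixed non-zero factor, as the odd operator
\[
B_{vv'}=\sum_a\left(\frac{\partial}{\partial x^a_v}\frac{\partial}{\partial\theta_{a,v'}}-\frac{\partial}{\partial\theta_{a,v}}\frac{\partial}{\partial x^a_{v'}}\right)=-B_{v'v},
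\]
with left derivatives. At the end all variables are set to zero.

\emph{The invariant $I$.} Write $x,y,\theta,\tau$ for $x^1,x^2,\theta_1,\theta_2$, and take
\[
h=(x\dot y-y\dot x)(x\dot\tau-\tau\dot x)+\theta\dot\theta\,(y\dot\tau-\tau\dot y).
\]
Every bracket, and also $\theta\dot\theta$, is annihilated by $z^i\partial/\partial\dot z^i$. So $h'=h''=0$, and $T^{(2)}$ at the origin is a non-zero multiple of $h$. With $[f|\tilde f]=f(z)\tilde f(\dot z)+f(\dot z)\tilde f(z)$ we have
\[
h=[x^2|y\tau]-[xy|x\tau]+[\theta y|\theta\tau].
\]
Apply $G=B_{13}B_{14}B_{23}B_{24}$ to $h(z_1,z_2)\,h(z_3,z_4)$. The operator $G$ is invariant under $1\leftrightarrow2$ and under $3\leftrightarrow4$. It changes sign under $(1,2)\leftrightarrow(3,4)$, and so does the product of the two odd factors. Only products of the last term of $h$ with one of the first two can be fully contracted. With subscripts now denoting vertices,
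\[
G\,(x_1^2\;y_2\tau_2\;\theta_3y_3\;\theta_4\tau_4)=-2,\qquad
G\,(x_1y_1\;x_2\tau_2\;\theta_3y_3\;\theta_4\tau_4)=1 .
\]
The total is $8\,(-2-1)=-24$. This graph is a multiple of $I$, so $I$ takes a non-zero real value at the origin.

Given any odd metric, choose two points in one component of the body. Near each of them take coordinates in which the metric equals $g_0$ at the point. Using cut-off functions with small support, replace the metric by $g_0$ near the first point and by $g_0+h$ near the second. For the resulting metric $I$ is not constant.

\emph{The invariant $J$.} Take
\[
h=xy^2\,\dot x\dot\tau+\eta\,y\theta\tau\,\dot\theta\dot\tau ,
\]
with an odd constant $\eta$. The linearization of $\gamma_j\dot z^j$, where $\gamma_j=g^{ik}\partial_ig_{kj}$, is a non-zero multiple of
\[
\hat\gamma(z,\dot z)=B_{z\dot z}h=2xy\,\dot x+\eta\,\theta\tau\,\dot\theta .
\]
Insert (\ref{ric}) into (\ref{J}). Of the four terms, one vanishes by (\ref{double}) and the other three coincide after renaming indices. At the origin,
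\[
J=\tfrac34\,g^{ii'}g^{jj'}g^{kk'}\,\partial_i\partial_j\gamma_k\;\partial_{i'}\partial_{k'}\gamma_{j'} .
\]
This is a non-zero multiple of $\lambda^2B_{13}B_{14}B_{23}\,\hat\gamma(z_1,z_2)\hat\gamma(z_3,z_4)$. The operator is invariant under $(1,2)\leftrightarrow(3,4)$ and $\hat\gamma$ is even, so the two mixed products contribute equally. Each admits exactly one complete contraction, and the other products admit none. The value is $\pm4\eta\lambda^2\neq0$.

The coefficient of $\lambda^2$ at the origin vanishes for $J$ in the first example and for $I$ in the second. Hence $I$ and $J$ are independent modulo $\CF_3$.

\emph{The maximal order.} For $k=2$ the bound (\ref{bound}) is attained by $J$. For $k\geq3$ put $\nu(1)=2$ and $\nu(i)=i-1$ for $2\leq i\leq k$. Join all pairs of large vertices, and join the small vertex of the $i$th factor to the large vertices $i$ and $\nu(i)$. This graph has order $k(k+1)$ and $k(k+3)/2$ edges.

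The term $D(\dots)$ in (\ref{gauge}) does not contribute to it. Indeed, the corresponding tensor is a sum of two terms, each symmetric in one small index together with all large indices of the same factor. Moving that index to the large vertex creates a loop or a double edge. So the graph may be evaluated directly on $h$.

Let $n\geq k(k+3)/2$. Assign to each edge its own pair $x^a,\theta_a$, placing one coordinate at each end. Let $m_i$ be the product of the coordinates at the $i$th large vertex and the dotted coordinates at the $i$th small vertex. Take $h=\sum c_im_i$, with independent constants $c_i$ whose parities make $h$ odd.

Consider the coefficient of $c_1\cdots c_k$. Each coordinate occurs once and must be contracted with its partner. A non-zero term thus arises from a permutation of the factors that preserves the graph, and such a permutation commutes with $\nu$. Since $\nu$ is a two-cycle with a non-empty tail, only the identity does so. It contributes a single non-zero term, and the invariant does not lie in $\CF_{k+1}$. This completes the proof of the classification.

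\medskip
{\bf Proposition 3:} {\it For odd metrics in dimension $n|n$, $n\geq2$, the following statements hold.

(a) $\CF_1=\CF_2$, and $\CF_2/\CF_3$ has the basis $I,J$. That is, every scalar invariant, of any order, is a linear combination of (\ref{I}) and (\ref{J}) plus terms at least cubic in the curvature.

(b) Every scalar invariant of order less than six is a constant multiple of $I$. Every supermanifold that admits an odd metric admits one for which $I$ is not constant on the body.

(c) A monomial of degree $k$ and order greater than $k(k+1)$ lies in $\CF_{k+1}$, so $\CF_k/\CF_{k+1}$ is finite dimensional. The order $k(k+1)$ occurs in $\CF_k/\CF_{k+1}$ for every $k\geq2$ once $n\geq k(k+3)/2$.}

\section{Discussion}

The vanishing of the scalar curvature of an odd metric is the first case of a finiteness property. For ordinary metrics, powers of the Laplacian applied to the scalar curvature already give infinitely many independent linear invariants. For odd metrics there are none modulo higher degree terms, there are two quadratic ones, and there are finitely many in each degree. Rule (\ref{double}) also annihilates the Kretschmann scalar and all Lovelock scalars. The surviving invariant $I$ has the index pattern $R_{ijkl}R^{ikjl}$, which for even metrics is half the Kretschmann scalar. For odd metrics the two patterns separate, and $I$ is the lowest order analogue of the scalar curvature.

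The Ricci tensor, on the other hand, is very flexible. Its only closed constraint is exactness, and the identity $g^{ij}R_{ij}=0$ is the integrability condition of the linear equation (\ref{linear}). In odd Fedosov geometry the scalar curvature obeys no constraint at all. This answers the question of \cite{HVV} as far as existence is concerned: symmetric connections with any prescribed scalar curvature always exist for $n\geq2$.

Three problems remain open. We have not computed the dimension of $\CF_k/\CF_{k+1}$ for $k\geq3$. We have no complete criterion for a two-form with zeros to be a Ricci tensor. Nor have we decided whether points of rank $2|0$ must be excluded when $n$ is odd.

\end{document}
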